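\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\Cr}{C^*_r}
\newcommand{\Ball}{\mathsf B}
\newcommand{\Ktop}{K^{\mathrm{top}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}

\title[Unconditional completions and the Baum--Connes conjecture]{Unconditional completions and the Baum--Connes conjecture for limits of hyperbolic groups}
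\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alekseev and Finn-Sell proved the reduced Baum--Connes conjecture for lacunary hyperbolic groups with rapid decay and fast-growing injectivity radii. We give a short proof, which applies to every direct limit of hyperbolic groups with rapid decay and needs no condition on the radii. We pull an unconditional norm back from the limit to the approximating groups, apply Lafforgue's theorem there, and use continuity of $K$-theory. Separately, we reprove injectivity with coefficients for lacunary hyperbolic groups. An appendix verifies the conjecture for sparse graphical small cancellation groups, including groups with isometrically embedded expanders.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this note is the Baum--Connes conjecture for direct limits $G=\varinjlim G_m$ of hyperbolic groups. These include the lacunary hyperbolic groups of Ol'shanski\u{\i}--Osin--Sapir \cite{OOS09} and the groups of Osajda \cite{Osa20} whose Cayley graphs contain expanders. Hyperbolic groups satisfy the conjecture with arbitrary coefficients \cite{Laf12}, but their limits need not \cite{HLS02,Osa20}. With trivial coefficients the conjecture is now known to fail for some finitely generated groups \cite{OAI26}, and one would like to know when it passes to such a limit.

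Alekseev and Finn-Sell \cite[Theorem~5.14]{AF26} showed that it does when $G$ is lacunary hyperbolic, has the rapid decay property (RD), and has \emph{fast-growing injectivity radii}. The difficulty is that the quotient maps $\C G_m\to\C G$ are in general unbounded for the reduced norms. They overcome it with quantitative $K$-theory: a representative is lifted to $G_m$, joined there to an index, and the homotopy is pushed back down. Their growth condition ensures that this homotopy fits inside the injectivity radius.

We change the norms instead. For $f\in\C G$ and $h\in\C G_m$ put
\[
 \|f\|_{\A}=\bigl\|\lambda_G(|f|)\bigr\|,\qquad
 \|h\|_m=\bigl\|\lambda_G(q_m|h|)\bigr\|,
\]
where $q_m\colon\C G_m\to\C G$ is the quotient map. Let $\A(G)$ and $\A_m$ be the completions. The norm on $\A_m$ is computed in the limit group, so all quotient maps are contractive and $\A(G)=\varinjlim\A_m$. It depends only on $|h|$, so Lafforgue's theorem on unconditional completions \cite{Laf02} computes $K_*(\A_m)$. Figure~\ref{fig:maps} shows the resulting proof.

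\begin{figure}[ht]
\centering
\begin{tikzcd}[column sep=3em]
 & \varinjlim K_*(\ell^1G_m)\arrow[r,"\cong"]\arrow[d,"\cong"'] & \varinjlim K_*(\A_m)\arrow[d,"\cong"] & \\
\Ktop_*(G)\arrow[r,"\text{(i)}"'] & K_*(\ell^1G)\arrow[r,"\text{(ii)}"'] & K_*(\A(G))\arrow[r,"\text{(iii)}"'] & K_*(\Cr G)
\end{tikzcd}
\caption{The bottom row is the assembly map. Arrow (i) is bijective by Bartels--Echterhoff--L\"uck \cite{BEL08}, arrow (ii) by the square, and arrow (iii) by rapid decay.}
\label{fig:maps}
\end{figure}

\begin{introtheorem}[Theorem~\ref{thm:limit}]\label{intro:limit}
For every limit $G$ of hyperbolic groups, $\ell^1G\to\A(G)$ induces an isomorphism in $K$-theory.
\end{introtheorem}

Rapid decay enters only in arrow (iii), where a subexponential bound along one sequence of radii is enough. Following Ma--Tiwari--Yu \cite{MTY26}, we call this \emph{zero lower decay rate} (Definition~\ref{def:decay}).

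\begin{introtheorem}[Theorem~\ref{thm:main}]\label{intro:main}
Let $G$ be a limit of hyperbolic groups. If $G$ has \textup{(RD)}, or more generally zero lower decay rate, then its reduced Baum--Connes assembly map is an isomorphism in both degrees.
\end{introtheorem}

This contains the main theorem of \cite{AF26}, and it assumes neither fast growth of the radii nor lacunarity. The proof is complete at the end of Section~\ref{sec:rd}. The remaining sections are not needed for it and treat two companion results. The first is \cite[Theorem~5.6]{AF26}.

\begin{introtheorem}[Theorem~\ref{thm:inj}]\label{intro:inj}
The reduced assembly map of a lacunary hyperbolic group is injective for all separable coefficients.
\end{introtheorem}

The second concerns groups containing expanders. The examples in \cite[Theorem~5.22]{AF26} need a refinement of Osajda's labelling, to obtain (RD), and girths that grow at a non-explicit rate. Theorem~\ref{intro:main} allows us to drop both requirements.

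\begin{introtheorem}[Theorem~\ref{thm:graphical}]\label{intro:graphical}
Let $G$ be the group of a $C'(1/20)$-labelled sequence of finite connected graphs with increasing girths $\sigma_i$ and diameters $O(\sigma_i)$. If $\sigma_{i+1}/\sigma_i$ is unbounded, then the reduced assembly map of $G$ is an isomorphism.
\end{introtheorem}

\subsection*{Appendix}
Appendix~\ref{app}, \emph{Decay for sparse graphical groups}, proves Theorem~\ref{intro:graphical} by showing that these groups have zero lower decay rate. We do not recover the polynomial bound that \cite{AF26} obtains for the refined labellings.

\subsection*{Conventions}
A \emph{limit of hyperbolic groups} is the direct limit $G$ of a sequence of surjections $G_1\to G_2\to\cdots$ of hyperbolic groups. A finite generating set $S$ of $G_1$ gives word metrics on all these groups. Balls are written $\Ball(z,r)$, and $\Ball(r)=\Ball(e,r)$. The maps $q_{km}\colon G_m\to G_k$ and $q_m\colon G_m\to G$ extend to group algebras by summing over fibres. The reduced assembly map is
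\[
 \mu_{G,B}\colon\Ktop_*(G;B)\longrightarrow K_*(B\rtimes_rG),\qquad *=0,1,
\]
and $B$ is omitted when it is $\C$. Absolute values and inequalities of functions and matrices are entrywise. We use freely that $|T|\le T'$ implies $\|T\|\le\|T'\|$ for matrices acting on $\ell^2$-spaces.

\subsection*{Origin of the ideas and AI assistance}
Combining unconditional completions with (RD) is Lafforgue's strategy \cite{Laf02}, and passing to limits in the $\ell^1$ norm is due to Bartels--Echterhoff--L\"uck \cite{BEL08}. Proposition~\ref{prop:decay} is \cite[Theorem~1.6]{MTY26}, in the line of Nica's work on relatively spectral morphisms \cite{Nic08}; we include a proof. The step that we believe to be new is the use of the pulled-back norms $\|\cdot\|_m$. Section~\ref{sec:lacunary} and the appendix shorten arguments of \cite{AF26}, with further credits given there. This note was written by a large language model.

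\section{Unconditional completions of limit groups}\label{sec:limit}

\subsection{Two known theorems}

\begin{definition}
An \emph{unconditional completion} of $\C H$ is its completion in a submultiplicative norm such that $|f|\le|f'|$ implies $\|f\|\le\|f'\|$.
\end{definition}

\begin{theorem}[Lafforgue, Mineyev--Yu]\label{thm:lafforgue}
Let $H$ be hyperbolic, and let $\mathcal E$ be an unconditional completion of $\C H$ whose norm is at most the $\ell^1$ norm. Then $\ell^1H\to\mathcal E$ induces an isomorphism in $K$-theory.
\end{theorem}

Indeed, Lafforgue's assembly maps from $\Ktop_*(H)$ to $K_*(\ell^1H)$ and to $K_*(\mathcal E)$ are both isomorphisms by \cite[Theorem~0.0.2]{Laf02}, which applies to hyperbolic groups by \cite[Theorem~17]{MY02}. The map $\ell^1H\to\mathcal E$ intertwines them; see \cite[Proposition~6.3]{Par09}.

\begin{theorem}[{Bartels--Echterhoff--L\"uck \cite[Theorem~0.9(iii) and \S0.6]{BEL08}}]\label{thm:bel}
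Let $G$ be a limit of hyperbolic groups and $B$ a separable $G$-$C^*$-algebra. Then $\mu_{G,B}$ factors as
\[
 \Ktop_*(G;B)\xrightarrow{\ \cong\ }K_*(\ell^1(G,B))\xrightarrow{\ \iota_*\ }K_*(B\rtimes_rG),
\]
where $\iota$ is the inclusion.
\end{theorem}

The reference uses the Davis--L\"uck model of $\mu_{G,B}$, which agrees with the analytic one by \cite{HP04,Kra21}. Theorem~\ref{thm:bel} follows formally from the hyperbolic case, since the $\ell^1$ assembly map is natural in the group and both of its sides commute with these limits. It gives no information about $\iota_*$, which need not be bijective.

\subsection{Passing to the limit}
The limit of a sequence of Banach algebras with contractive connecting maps is the separated completion of the algebraic limit for the seminorm $\lim_k\|a_k\|$, where $a_k$ is the image of $a$ at stage $k$. Topological $K$-theory commutes with such limits \cite{Bla98}. Recall that $\A(G)$ is the completion of $\C G$ in the norm $\|f\|_\A=\|\lambda_G(|f|)\|$. Since $\|\lambda_G(f)\|\le\|f\|_\A\le\|f\|_1$, the inclusion $\iota$ factors as $\ell^1G\to\A(G)\to\Cr G$.

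\begin{theorem}\label{thm:limit}
If $G=\varinjlim G_m$ is a limit of hyperbolic groups, then $K_*(\ell^1G)\to K_*(\A(G))$ is an isomorphism.
\end{theorem}

\begin{proof}
For $f\in\C G_m$ put $\|f\|_m=\|\lambda_G(q_m|f|)\|$. The map $q_m$ is an order-preserving algebra homomorphism, and
\[
 |f+f'|\le|f|+|f'|,\qquad |f*f'|\le|f|*|f'|.
\]
Hence $\|\cdot\|_m$ is subadditive, submultiplicative and monotone in $|f|$. Moreover $\max|f|\le\|f\|_m\le\|f\|_1$. So the completion $\A_m$ is an unconditional completion of $\C G_m$, and Theorem~\ref{thm:lafforgue} gives
\begin{equation}\label{eq:stage}
 K_*(\ell^1G_m)\xrightarrow{\ \cong\ }K_*(\A_m).
\end{equation}

Since $|q_{km}f|\le q_{km}|f|$ and $|q_mf|\le q_m|f|$, the quotient maps extend to contractions $\A_m\to\A_k$ and $\A_m\to\A(G)$. Fix $f\in\C G_m$. Two elements of $\supp f$ with the same image in $G$ have the same image at some finite stage. So for large $k$ the map $q_k$ is injective on the support of $q_{km}f$. Then $q_k|q_{km}f|=|q_mf|$, and therefore
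\[
 \|q_{km}f\|_k=\|q_mf\|_\A,\qquad \|q_{km}f\|_1=\|q_mf\|_1 .
\]
Thus the maps $\varinjlim\A_m\to\A(G)$ and $\varinjlim\ell^1G_m\to\ell^1G$ are isometric on dense subalgebras. They have dense range, so they are isomorphisms. Now take the limit of \eqref{eq:stage}.
\end{proof}

\section{Rapid decay and assembly}\label{sec:rd}

\subsection{Comparison with the reduced norm}

\begin{definition}\label{def:decay}
Let $M_G(r)$ be the least constant such that $\|\lambda_G(f)\|\le M_G(r)\|f\|_2$ for all $f$ supported in $\Ball(r)$. The group $G$ has (RD) if $M_G$ is bounded by a polynomial. It has \emph{zero lower decay rate} if $\liminf_{r\to\infty}r^{-1}\log M_G(r)=0$.
\end{definition}

\begin{proposition}\label{prop:decay}
If $G$ has zero lower decay rate, then $K_*(\A(G))\to K_*(\Cr G)$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $x\in M_n(\C G)$ have entries supported in $\Ball(r)$, with $r\ge1$. Every entry $a$ of $x^k$ satisfies
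\[
 \|a\|_\A\le M_G(kr)\|a\|_2\le M_G(kr)\|\lambda_G(x)\|^k .
\]
Since $M_G$ is nondecreasing, $\liminf_kM_G(kr)^{1/k}=1$. So the spectral radius of $x$ in $M_n(\A(G))$ is at most $\|\lambda_G(x)\|$.

Suppose that $x$ is invertible over $\Cr G$. Choose $y\in M_n(\C G)$ such that $1-xy$ and $1-yx$ have reduced norm less than $1$. By the spectral radius bound, $xy$ and $yx$ are invertible over $\A(G)$, and hence so is $x$. Thus $\GL_n(\A(G))$ and $\GL_n(\Cr G)$ contain the same elements of $M_n(\C G)$.

Let $A$ be either algebra. Then $K_1(A)=\varinjlim\pi_0\GL_n(A)$ and, by Bott periodicity, $K_0(A)=\varinjlim\pi_1\GL_n(A)$. Call a map from a finite simplicial complex \emph{polygonal} if it takes values in $M_n(\C G)$ and is affine on the simplices of some subdivision. As $\GL_n(A)$ is open and $M_n(\C G)$ is dense, every continuous map into $\GL_n(A)$ is homotopic to a polygonal one, relative to any subcomplex on which it is already polygonal. So $\pi_0$ and $\pi_1$ can be computed with polygonal maps and polygonal homotopies. By the previous paragraph these are the same for the two algebras.
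\end{proof}

\subsection{The main assembly theorem}

\begin{theorem}\label{thm:main}
Let $G$ be a limit of hyperbolic groups with zero lower decay rate, for example with \textup{(RD)}. Then $\mu_G$ is an isomorphism in both degrees.
\end{theorem}

\begin{proof}
The map $\mu_G$ is the composite
\[
 \Ktop_*(G)\longrightarrow K_*(\ell^1G)\longrightarrow K_*(\A(G))\longrightarrow K_*(\Cr G).
\]
The three arrows are isomorphisms by Theorem~\ref{thm:bel}, Theorem~\ref{thm:limit} and Proposition~\ref{prop:decay}.
\end{proof}

\begin{remark}
The statement in \cite[Theorem~5.14]{AF26} adds that $\mu_G$ is \emph{quantitatively surjective with size-dependent controls}. The inputs here are the $\varepsilon$-almost projections or unitaries in $M_n(\C G)$ with entries supported in $\Ball(r)$. After stabilisation, each must be joined to a finite approximation of the index of a cycle by a path with defect $O(\varepsilon)$. The Rips scale, propagation and matrix size must not depend on the input.

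As noted there, this is a restatement of surjectivity. For one input, take a cycle whose index has the same class, and join the associated projections or unitaries, after stabilisation, by a path over $\Cr G$. Replace this by a nearby polygonal path and attach segments at both ends. The result has finite propagation and size, and its defect is at most an absolute multiple of $\varepsilon$. With one more segment it serves for every input within $\varepsilon$ of the given one. The inputs form a compact set, so finitely many cycles and paths suffice.
\end{remark}

\section{Lacunary hyperbolic groups}\label{sec:lacunary}

Put $(x|y)=\frac12(|x|+|y|-d(x,y))$. A group is \emph{$\delta$-hyperbolic}, for an integer $\delta\ge1$, if $(x|z)\ge\min\{(x|y),(y|z)\}-\delta$ for all $x,y,z$. A limit $G=\varinjlim G_m$ is \emph{lacunary} if $G_m$ is $\delta_m$-hyperbolic, $q_m$ is injective on $\Ball(R_m)$, and $\delta_m=o(R_m)$. The lacunary hyperbolic groups are the groups of this form \cite[Theorem~3.3]{OOS09}.

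\subsection{Operator norm localisation}
We need one crude estimate, based on the annuli of Roe \cite{Roe05}. As in \cite{CTWY08,AF26}, its constant will be removed by taking powers. We write $\chi_U$ for multiplication by the characteristic function of $U$.

\begin{lemma}\label{lem:onl}
Let $H$ be $\delta$-hyperbolic and $\rho\ge1$ an integer. Let $T$ be a bounded operator on $\ell^2(H)\otimes\mathcal H$ with $T_{x,y}=0$ whenever $d(x,y)>\rho$. Then
\[
 \|T\|\le3\,|\Ball(4\delta)|\,\sup_{z\in H}\bigl\|\chi_{\Ball(z,3\rho+4\delta)}\,T\,\chi_{\Ball(z,3\rho+4\delta)}\bigr\|.
\]
\end{lemma}

\begin{proof}
The operator $T$ is block tridiagonal for the annuli $\{k\rho\le|x|<(k+1)\rho\}$. So $\|T\|\le3\sup_k\|\chi_{U_k}T\chi_{U_k}\|$, where $U_k=\{k\rho\le|x|<(k+2)\rho\}$. The set $U_0$ lies in $\Ball(2\rho)$, so let $k\ge1$.

For $x\in U_k$ choose a vertex $p(x)$ of length $(k-1)\rho$ on a geodesic from $e$ to $x$. Then $d(x,p(x))<3\rho$. If $x,y\in U_k$ and $d(x,y)\le\rho$, then $(p(x)|x)$, $(x|y)$ and $(y|p(y))$ are all at least $(k-1)\rho$. Hence $(p(x)|p(y))\ge(k-1)\rho-2\delta$, that is, $d(p(x),p(y))\le4\delta$. It follows that
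\[
 \chi_{U_k}T\chi_{U_k}=\sum_{s\in\Ball(4\delta)}\ \sum_{z\in H}\chi_{p^{-1}(z)}\,T\,\chi_{p^{-1}(zs)} .
\]
For fixed $s$, the terms of the inner sum occupy disjoint rows and disjoint columns. Each is a corner of the compression of $T$ to $\Ball(z,3\rho+4\delta)$.
\end{proof}

\subsection{Injectivity, with coefficients}

\begin{theorem}\label{thm:inj}
If $G$ is lacunary hyperbolic and $(B,\beta)$ is a separable $G$-$C^*$-algebra, then $\mu_{G,B}$ is injective in both degrees.
\end{theorem}

\begin{proof}
Let $G_m$ act on $B$ through $q_m$. Fix $n$ and $a\in C_c(G_n,B)$ supported in $\Ball(r)$, with $r\ge1$. Let $a_m\in B\rtimes_rG_m$, for $m\ge n$, and $a_\infty\in B\rtimes_rG$ be its images. We first show that
\begin{equation}\label{eq:upper}
 \limsup_m\|a_m\|\le\|a_\infty\| .
\end{equation}
Represent $B$ faithfully on $\mathcal H$. The reduced norm of a finitely supported function $b$ is the norm of the operator with entries $\beta_x(b(x^{-1}y))$. Put $k=\lfloor R_m/(24r)\rfloor$ and $\rho=2kr$. For large $m$ we have $k\ge1$ and $6\rho+8\delta_m\le R_m$. The element $(a_m^*a_m)^k$ is supported in $\Ball(\rho)$, and $q_m$ is injective on $\Ball(R_m)$. So its compression to any ball of radius $3\rho+4\delta_m$ is also a compression of $(a_\infty^*a_\infty)^k$. Lemma~\ref{lem:onl} gives
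\[
 \|a_m\|^{2k}\le3(2|S|+1)^{4\delta_m}\|a_\infty\|^{2k}.
\]
Since $\delta_m/k\to0$, taking roots proves \eqref{eq:upper}. Therefore $a_\infty\mapsto[(a_m)_m]$ extends to a $*$-homomorphism
\[
 \Phi\colon B\rtimes_rG\longrightarrow\prod_{m\ge n}B\rtimes_rG_m\Big/\bigoplus_{m\ge n}B\rtimes_rG_m .
\]

By Theorem~\ref{thm:bel} it suffices to show that $\iota_*$ is injective. Let $x\in K_*(\ell^1(G,B))$ satisfy $\iota_*x=0$. As in the proof of Theorem~\ref{thm:limit}, $\ell^1(G,B)=\varinjlim\ell^1(G_m,B)$. So for some $n$ the class $x$ is the image of a class $x_n\in K_*(\ell^1(G_n,B))$, with images $x_m$ for $m\ge n$.

The homomorphism $a\mapsto(a_m)_m$ sends $x_n$ to a class over the product, whose image over the quotient is $\Phi_*\iota_*x=0$. That class therefore comes from the direct sum, and its coordinates $\iota_*x_m$ vanish for large $m$. For the hyperbolic group $G_m$ the map $\iota_*$ is injective, by Theorem~\ref{thm:bel} and the injectivity of $\mu_{G_m,B}$ \cite{KS03}. Hence $x_m=0$, and so $x=0$.
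\end{proof}

\appendix
\section{Decay for sparse graphical groups}\label{app}

\subsection{Statement of the theorem}
Let $\Theta=\bigsqcup_i\Theta_i$ be a union of finite connected graphs with finite girths $\sigma_i\to\infty$ and with a reduced labelling by a finite set $S$. We assume Osajda's condition $C'(1/20)$: a word of length at least $\sigma_i/20$ that labels a reduced path in $\Theta_i$ labels no other path in $\Theta$. Let $G$ be the group generated by $S$ whose relators are the labels of closed paths in $\Theta$.

\begin{theorem}\label{thm:graphical}
Suppose that
\begin{equation}\label{eq:sparse}
 \liminf_{n\to\infty}\ \frac{\max_{i<n}\diam\Theta_i}{\min_{i\ge n}\sigma_i}=0 .
\end{equation}
Then $G$ has zero lower decay rate, and $\mu_G$ is an isomorphism.
\end{theorem}

The hypotheses of Theorem~\ref{intro:graphical} imply \eqref{eq:sparse}. By \cite[Theorem~2.7]{Osa20}, an expander family with girths tending to infinity and diameters $O(\sigma_i)$ has a subsequence with such a labelling. A further subsequence satisfies \eqref{eq:sparse}. The groups of \cite[Theorem~5.22]{AF26} are special cases.

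A \emph{copy} $D$ is the image of a label-preserving map from some $\Theta_i$ to the Cayley graph, and we put $\sigma_D=\sigma_i$. We use three published facts.
\begin{enumerate}[label=(\alph*),leftmargin=2.5em]
\item The group defined by $\Theta_1,\dots,\Theta_m$ is hyperbolic \cite[Theorem~2.16]{Gru15}.
\item Copies are isometrically embedded and convex \cite[Lemma~2.4]{ACGH19}.
\item A geodesic triangle that is a simple closed curve bounds a disc diagram in which each face reads a simple cycle of a copy $D$, meets each side in a connected or empty set, and has at most four interior arcs. These arcs are pieces, so each is shorter than $\sigma_D/20$. This is read off from Strebel's classification \cite{Str90}; see \cite[Proposition~3.5, Lemma~3.10 and Theorem~3.13]{ACGH19}.
\end{enumerate}

The next two lemmas are reduced versions of Theorem~B.6 and of the triangle analysis in \cite[Appendix~B]{AF26}. We work only at radii that lie in a gap of the girth sequence, where most of the cases considered there do not arise.

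\subsection{An estimate for one copy}
For $P,Q\subseteq G$ and $\varphi\in\C G$, let $K^{P,Q}_\varphi$ be the $P\times Q$ matrix with entries $\varphi(u^{-1}v)$.

\begin{lemma}\label{lem:copy}
Let $D$ be a copy, and let $\varphi\ge0$ be supported in $\Ball(t)$, where $1\le t\le\sigma_D/8$. Then $\|K_\varphi^{D,D}\|\le256(t+1)^3\|\varphi\|_2$.
\end{lemma}

\begin{proof}
Put $\sigma=\sigma_D$, and let $F$ be the free group on $S$. For finitely supported $\psi\ge0$ on $F$, let $L_\psi(u,v)$ be the sum of $\psi(w)$ over the reduced words $w$ that label a path in $D$ from $u$ to $v$. Then $L_\psi^*=L_{\psi^*}$ and $L_\psi L_{\psi'}\le L_{\psi*\psi'}$. Let $U<\infty$ be the least constant such that $\|L_\psi\|\le U\|\psi\|_2$ for all $\psi\ge0$ supported on words shorter than $\sigma/2$.

Suppose that $\psi$ is supported on words of length at most $s$ and that $4ks<\sigma$. Then
\[
 \|L_\psi\|^{2k}\le U\|(\psi^**\psi)^{*k}\|_2\le U\|\lambda_F(\psi)\|^{2k},
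\]
and Haagerup's inequality \cite{Haa79} gives
\begin{equation}\label{eq:power}
 \|L_\psi\|\le U^{1/(2k)}(s+1)^{3/2}\|\psi\|_2 .
\end{equation}

To bound $U$, split $\psi$ at length $\sigma/20$. Each word of length in $[\sigma/20,\sigma/2)$ contributes to at most one entry, and no two such words contribute to the same entry. So the long part has Hilbert--Schmidt norm at most $\|\psi\|_2$. For the short part use \eqref{eq:power} with $k=1$. This gives $U\le1+U^{1/2}\sigma^{3/2}$, and hence $U\le4\sigma^3$.

Now take $k=\lfloor\sigma/(8t)\rfloor$, so that $4kt<\sigma\le16kt$. Then
\[
 U^{1/(2k)}\le\bigl(128\,k^{3/2}t^{3/2}\bigr)^{1/k}\le256\,t^{3/2}.
\]
Lift $\varphi$ to a function $\psi$ on $F$ by choosing one geodesic word for each group element. Convexity gives $K^{D,D}_\varphi\le L_\psi$, and \eqref{eq:power} with $s=t$ finishes the proof.
\end{proof}

\subsection{Triangles with a short side}
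Fix integers $1\le\Delta\le r$ such that every copy is either \emph{small}, meaning of diameter at most $\Delta$, or \emph{large}, meaning of girth at least $100r$. For each $x\in G$ fix a geodesic $\gamma_x$ from $x$ to $e$, with $\gamma_x(0)=x$. We say that $\gamma_x$ \emph{follows} a large copy $D$ \emph{from time $i$} if $D$ contains a segment $\gamma_x([i,i'])$ with $i'-i\ge\sigma_D/4$. By $C'(1/20)$, at most one such $D$ exists for given $x$ and $i$.

\begin{lemma}\label{lem:triangle}
Let $\alpha$ be a geodesic from $x$ to $y$ of length at most $r$. There are vertices $x'=\gamma_x(i)$ and $y'=\gamma_y(j)$, each within $\Delta$ of $\alpha$, such that one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item $d(x',y')\le2\Delta+1$;
\item $\gamma_x$ and $\gamma_y$ follow the same large copy, from times $i$ and $j$ respectively.
\end{enumerate}
\end{lemma}

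\begin{proof}
Choose $x_0\in\alpha\cap\gamma_x$, $y_0\in\alpha\cap\gamma_y$ and $e_0\in\gamma_x\cap\gamma_y$ so that the triangle they cut out has least perimeter. Two of its sides then meet only in their common corner. If the triangle is a point, (i) holds. Otherwise it is a simple closed curve, and we fill it as in (c).

Consider a face in a copy $D$, with perimeter $\ell\ge\sigma_D$. Its interior arcs have total length less than $\ell/5$, and each side contains at most $\ell/2$ of its edges. So it has edges on at least two sides. If $D$ is large, then at most $\ell/100$ of its edges lie on $\alpha$, so it meets each of the other two sides in a segment longer than $\ell/4$.

Suppose that no large face has an edge on $\alpha$. Then every vertex of $[x_0,y_0]$ is within $\Delta$ of $\gamma_x$ or of $\gamma_y$. Since $x_0\in\gamma_x$ and $y_0\in\gamma_y$, two equal or adjacent vertices of $[x_0,y_0]$ are within $\Delta$ of $\gamma_x$ and of $\gamma_y$ respectively. This gives (i).

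Otherwise let $Z$ be a large face with an edge on $\alpha$, and let $D$ be its copy. The side $[x_0,e_0]$ is longer than $r\ge d(x,x_0)$, so it runs along $\gamma_x$ towards $e$. Let $x'=\gamma_x(i)$ be its first vertex on $Z$. Then $\gamma_x$ follows $D$ from time $i$. If $x'\ne x_0$, consider the face containing the edge of this side just before $x'$. In the diagram, $Z$ separates it from all edges of $[y_0,e_0]$. So it is small and has an edge on $\alpha$, and therefore $d(x',\alpha)\le\Delta$. The same argument on the other side gives $y'$, and (ii) holds.
\end{proof}

\subsection{The decay estimate}

\begin{proof}[Proof of Theorem~\ref{thm:graphical}]
Let $\Delta$ and $r$ be as above, and put $\nu=(r+1)|\Ball(\Delta)|$. We claim that
\begin{equation}\label{eq:decay}
 M_G(r)\le(2r+1)^2\,\nu\,\bigl(|\Ball(2\Delta+1)|+256(3r+1)^3\bigr).
\end{equation}
It suffices to consider $f\ge0$ supported in $\Ball(r)$. The matrix $T(x,y)=f(x^{-1}y)$ has norm $\|\lambda_G(f)\|$.

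For $a\in\Ball(r)$ fix a geodesic from $e$ to $a$, and let $N(a)$ be its $\Delta$-neighbourhood, so that $|N(a)|\le\nu$. For $p,q\in G$ put $f_{p,q}(z)=f(pzq)$ if $pzq\in\Ball(r)$ and both $p$ and $pz$ lie in $N(pzq)$, and put $f_{p,q}(z)=0$ otherwise. Each $f_{p,q}$ is supported in $\Ball(3r)$. Each $a$ has at most $\nu^2$ such factorisations, so
\begin{equation}\label{eq:cuts}
 \sum_{p,q}\|f_{p,q}\|_2^2\le\nu^2\|f\|_2^2 .
\end{equation}
If $T(x,y)\ne0$, apply Lemma~\ref{lem:triangle} to the translate by $x$ of the geodesic fixed for $x^{-1}y$. This gives $i,j\le2r$ and
\[
 T(x,y)=f_{p,q}(x'^{-1}y'),\qquad p=x^{-1}x',\quad q=y'^{-1}y .
\]

Fix $i$ and $j$. The pair $(p,x')$ determines $x$, and $(q,y')$ determines $y$. So any set of these entries with $x'\in P$ and $y'\in Q$ is dominated by a submatrix of the block matrix $(K^{P,Q}_{f_{p,q}})_{p,q}$. The norm of that matrix is at most $(\sum_{p,q}\|K^{P,Q}_{f_{p,q}}\|^2)^{1/2}$. By \eqref{eq:cuts} and Lemma~\ref{lem:copy}, this is at most $\nu\|f\|_2$ if $P$ and $Q$ are single points, and at most $256(3r+1)^3\nu\|f\|_2$ if $P=Q$ is a large copy.

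The entries of type (i) with a given value $s=x'^{-1}y'\in\Ball(2\Delta+1)$ split into blocks with $P=\{z\}$ and $Q=\{zs\}$, for $z\in G$. The entries of type (ii) split into blocks according to the copy followed, which is determined by $x$ and also by $y$. In both cases different blocks occupy disjoint rows and disjoint columns, so the same norm bounds hold for their sum. Summing over $s$, $i$ and $j$ proves \eqref{eq:decay}.

Finally, let $n\to\infty$ along a sequence realising \eqref{eq:sparse}, and take
\[
 \Delta=\max_{i<n}\diam\Theta_i,\qquad r=\Bigl\lfloor\tfrac1{100}\min_{i\ge n}\sigma_i\Bigr\rfloor .
\]
Then $r\to\infty$ and $\Delta=o(r)$, and \eqref{eq:decay} gives $\log M_G(r)=O(\Delta+\log r)=o(r)$. So $G$ has zero lower decay rate. It is a limit of hyperbolic groups by (a), and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
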